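\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{Two-distance sets with a given ratio of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared distances of a large two-distance set in ${\bf R}^n$ are in the proportion $(k-1):k$ for an integer $k\ge2$. Musin's bound $n(n+1)/2$ for spherical two-distance sets does not depend on $k$, and it is attained with $k=2$.

We show that every two-distance set with this proportion, spherical or not, becomes the set of incidence vectors of a partial Steiner system after the removal of $O(k^2n)$ points. Hence it has at most $n(n+1)/(k(k-1))+O(k^2n)$ points, uniformly in $n$ and $k$. The first term is sharp, and so is the order of the second. For $n\ge Ck^6$ the second term can be dropped, and equality holds exactly for Steiner systems.
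\end{abstract}

\section{Introduction}

A {\it two-distance set} is a set $S\subset{\bf R}^n$ in which at most two distances occur between distinct points. By a theorem of Larman, Rogers, and Seidel \cite{LRS}, when $|S|>2n+3$ the squares of these distances are in the proportion $(k-1):k$, where $k$ is an integer between $2$ and $(1+\sqrt{2n})/2$. For an integer $k\ge2$ we say that $S$ has {\it ratio} $k$ if, after scaling, all its squared distances are $2(k-1)$ or $2k$. We always use this scale. Let $M_k(n)$ be the largest cardinality of such a set.

Delsarte, Goethals, and Seidel \cite{DGS} bounded the largest cardinality $g(n)$ of a spherical two-distance set by $n(n+3)/2$, and Blokhuis \cite{Blo} obtained the bound $\binom{n+2}2$ for all two-distance sets. Musin \cite{Mus} proved the bound $n(n+1)/2$ for spherical sets whose two inner products have nonnegative sum. He deduced that
$$
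g(n)=\frac{n(n+1)}2
$$
for $7\le n\le39$, $n\ne22,23$. Barg and Yu \cite{BY} enlarged this range, and Glazyrin and Yu \cite{GY} proved the formula for every $n\ge7$ such that $n+3$ is not an odd square. Recently Bu, Lee, Sheng, Tsai, Yi, and Yu \cite{Bu} showed that $M_2(n)=n(n+1)/2$ for $n\ge9$.

Musin's bound is attained by the vectors $e_i+e_j$, which have ratio $2$. This example has an analogue for every $k$. A {\it packing}, or partial Steiner system, on $v$ {\it symbols} is a family of $k$-element sets ({\it blocks}) covering each pair of symbols at most once. It is a {\it Steiner system} $S(2,k,v)$ if every pair is covered. The incidence vectors of the blocks form a spherical set of ratio $k$ in ${\bf R}^{v-1}$, and we also call any congruent set a packing. If $P_k(v)$ denotes the largest number of blocks, then
$$
M_k(n)\ge P_k(n+1).
$$
The right side equals $n(n+1)/(k(k-1))$ when an $S(2,k,n+1)$ exists. By Wilson's theorem \cite{Wil}, for each $k$ this happens for infinitely many $n$.

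We prove that every set of ratio $k$ in ${\bf R}^n$ becomes a packing after the removal of at most $Ck^2n$ points, where $C$ is an absolute constant (Theorem 5). As a consequence (Theorem 6),
$$
M_k(n)\le\frac{n(n+1)}{k(k-1)}+Ck^2n\qquad\mbox{for all } n \mbox{ and } k .
$$
Both terms are needed, even for spherical sets (Remark 2). For $n\ge Ck^6$ the second term can be dropped, and equality characterizes Steiner systems. For fixed $k$ and all large $n$ we obtain $M_k(n)=P_k(n+1)$ (Theorem 8).

The proof works with the graph of the shorter distance. Section 2 finds almost complete subgraphs, and Section 3 turns them into coordinates. Section 4 shows that these coordinates describe nearly all points, and Section 5 gives the bounds. The idea of replacing large cliques by new vectors is due to Hoffman \cite{Hof}. Koolen, Yang, and Yang \cite{KYY} used it to recognize intersection graphs of packings under additional hypotheses. Entrywise products were used to find dense subgraphs by Jin, Milojevi\'c, Tomon, and Zhang \cite{JMTZ}; see also Yip \cite{Yip}.

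\section{Almost Boolean Gram matrices}

For a function, matrix, or tensor, $\|\cdot\|^2$ is the sum of the squares of its entries. The operator norm is $\|\cdot\|_{\op}$, and the Schatten $p$-norm is $\|\cdot\|_{(p)}$. We write $\circ$ for the entrywise product, $\preceq$ for the semidefinite order, and $J$ for the all-ones matrix. The letter $C$ denotes absolute constants.

We use three known facts.
\begin{itemize}
\item $\|P^{1/2}-Q^{1/2}\|^2\le\|P-Q\|_{(1)}$ for $P,Q\succeq0$ (Powers and St{\o}rmer \cite{PS}).
\item Triangular truncation increases $\|\cdot\|_{(4)}$ by at most an absolute factor (Matsaev, see \cite{GK}).
\item A symmetric trilinear form attains its maximum over triples of unit vectors at a triple $(u,u,u)$ (Banach \cite{Ban}).
\end{itemize}

\begin{theorem}
For every $\eta>0$ there is $\delta>0$ with the following property. If the Gram matrix $R\ne0$ of $x_1,\ldots,x_N$ satisfies $\|R\circ R-R\|^2\le\delta\|R\|^2$, then there is a unit vector $u$ such that $\langle u,x_i\rangle\ge1-\eta$ for at least $\|R\|^2/(4\tr R)$ indices $i$.
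\end{theorem}

\begin{proof}
Consider a sequence of configurations with $\delta\to0$. It is enough to find $u$ in all but finitely many of them. Let $V$ be the span of the $x_i$, and put $T_j=\sum_i x_i^{\otimes j}$ and $F=T_2$. Then $\|F\|=\|R\|$ and $\tr F=\tr R$. We use an orthonormal eigenbasis of $F$, with eigenvalues $\theta_a>0$. The sign $\approx$ means that the difference has norm $o(\|F\|)$. A tensor is {\it almost symmetric} if it is invariant, in this sense, under permutations of its indices.

\medskip\noindent{\it Step 1: splitting an index.}
Let $X$ and $X_2$ have rows $x_i$ and $x_i^{\otimes2}$, so that $T_3=X_2^TX$ and $T_4=X_2^TX_2$. With $Z=R\circ R-R$ we have
$$
T_3^TT_3-F^2=X^TZX,\qquad T_4^2-T_3T_3^T=X_2^TZX_2 .
$$
By H\"older's inequality, these matrices have trace norms at most $\|Z\|\|R\|$ and $\|Z\|\|R\circ R\|$. Both are $o(\|F\|^2)$. Write $T_3=\Delta(T_3^TT_3)^{1/2}$ with an isometry $\Delta:V\to V\otimes V$. The Powers--St{\o}rmer inequality gives
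\begin{equation}\label{split}
T_3\approx\Delta F,\qquad T_4\approx(T_3T_3^T)^{1/2}=T_3\Delta^T .
\end{equation}

Define isometries $\Delta_j:V\to V^{\otimes j}$ by applying $\Delta$ repeatedly to the last factor, and put $\Theta_{j}=(I\otimes\Delta_{j-1})F$. By (\ref{split}), $\Theta_3\approx T_3$ and $\Theta_4\approx T_4$. We claim that $\Theta_j$ is almost symmetric for every fixed $j$. Assume this up to some $j\ge4$. Then $\Theta_{j+1}$ is almost symmetric in its first $j-1$ indices. If $\pi$ permutes the last three indices, then $(1-\pi)\Theta_{j+1}$ is obtained by applying $(1-\pi)\Delta_3$ to the last index of $\Theta_{j-1}$. Applying it to the first index instead changes the norm by $o(\|F\|)$, and gives the norm $\|(1-\pi)\Delta_3F\|=o(\|F\|)$. The claim follows.

\medskip\noindent{\it Step 2: different eigenvalues do not interact.}
Let $T_{abc}$ be the entries of $T_3$. We prove
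\begin{equation}\label{scale}
\sum_{a,b,c}T_{abc}^2\Big(\frac{\theta_b-\theta_c}{\theta_b+\theta_c}\Big)^2=o(\|F\|^2).
\end{equation}
Let $\Delta^c_{ab}$ be the entry of $\Delta$ in row $(a,b)$ and column $c$. Put
$$
\psi_{bc}=\frac{4\theta_b\theta_c}{(\theta_b+\theta_c)^2},\quad
\phi_{bc}=\frac{4\theta_c^2}{(\theta_b+\theta_c)^2},\quad
\Lambda^b_{ac}=\psi_{bc}\Delta^b_{ac},\quad Y_{abc}=\Lambda^b_{ac}\theta_c .
$$
The matrix $\psi$ is the entrywise square of a normalized Cauchy matrix. So it is positive semidefinite with unit diagonal, and $\|\Lambda\|_{\op}\le1$. Since $Y_{abc}=\phi_{bc}\theta_b\Delta^b_{ac}$ and $0\le\phi_{bc}\le4$, we have
$$
Y\approx(\phi_{bc}T_{abc})\approx(\phi_{bc}\Delta^c_{ab}\theta_c)=:\phi\circ(\Delta F).
$$

Fix $j\ge2$ and let $Y'=(I\otimes I\otimes\Delta_j)Y$, with indices $a,b,c_1,\ldots,c_j$. This tensor is almost symmetric in $c_1,\ldots,c_j$. Indeed, $\theta_c/(\theta_b+\theta_c)$ is the probability that $\theta_c>\xi\theta_b$, where $\xi>0$ has distribution function $s/(1+s)$. Multiplication by these numbers is therefore an average of triangular truncations, and so multiplication by $\phi$ is bounded in $\|\cdot\|_{(4)}$. For $\mathcal E=(1-\pi)\Delta_j$, where $\pi$ is a permutation, Step 1 gives
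$$
\|(\phi\circ(\Delta F))\mathcal E^T\|\le\|\phi\circ(\Delta F^{1/2})\|_{(4)}\|F^{1/2}\mathcal E^T\|_{(4)}
\le C\|F\|^{1/2}\|\mathcal EF\|^{1/2}=o(\|F\|).
$$

Let $Y_i$ be $Y'$ with the indices $b$ and $c_i$ exchanged. For $i\ne l$, the almost symmetry of $Y'$ gives $\langle Y_i,Y_l\rangle=\langle Y',Y_1\rangle+o(\|F\|^2)$. The next estimate is modelled on \cite{LKH}. With $U_{aedf}=\sum_b\Lambda^b_{ae}\Delta^f_{bd}\theta_f$,
$$
\langle Y',Y_1\rangle=\sum Y_{abe}\Delta^e_{cd}Y_{acf}\Delta^f_{bd}=\sum U_{aedf}U_{afde}\le\|U\|^2\le\|F\|^2 .
$$
Hence the mean of $Y_1,\ldots,Y_j$ has squared norm at most $(1+16/j+o(1))\|F\|^2$. By Step 1, its inner product with $\Theta_{j+2}$ is $\langle Y,T_3\rangle+o(\|F\|^2)$. Since $j$ is arbitrary,
$\sum\phi_{bc}T_{abc}^2\le(1+o(1))\|F\|^2$. This proves (\ref{scale}), because $\|T_3\|=(1+o(1))\|F\|$ and
$$
\frac{\phi_{bc}+\phi_{cb}}2=1+\Big(\frac{\theta_b-\theta_c}{\theta_b+\theta_c}\Big)^2 .
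$$

\medskip\noindent{\it Step 3: passing to one scale.}
By (\ref{scale}) there is a sequence $\lambda\to0$ such that the $T_{abc}$ with $|\log(\theta_b/\theta_c)|>\lambda^2$ have sum of squares $o(\|F\|^2)$. Cut the real line into intervals of length $\lambda$ at a random offset, and group the indices $a$ by the interval containing $\log\theta_a$. For some offset, the $T_{abc}$ whose indices are not all in one group have sum of squares $o(\|F\|^2)$.

The groups containing an eigenvalue of size at least $\|F\|^2/(2\tr F)$ account for at least half of $\|F\|^2$. By averaging, one of them satisfies
\begin{equation}\label{window}
\theta^{-1}T_3P\sim\theta^{-1}(P\otimes P)T_3P\sim\Delta P,\qquad \theta^{-1}T_4P\sim\Delta_3P .
\end{equation}
Here $\theta$ is the largest eigenvalue of the group, $P$ is the projection onto its span $W$, and $m=\dim W$. The tensors $T_3,T_4$ are regarded as maps on $V$, and $\sim$ means that the difference has norm $o(\sqrt m)$.

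A map of norm $o(\sqrt m)$ has operator norm $o(1)$ on a subspace of codimension $o(m)$. Replacing $W$ by such a subspace, we may assume that $T_3P$ and $T_4P$ have operator norm at most $(1+o(1))\theta$. Since $T_3$ is symmetric, (\ref{window}) remains true.

\medskip\noindent{\it Step 4: finding $u$.}
Let $\Omega$ and $\Xi$ be the restrictions of the forms $T_3/\theta$ and $T_4/\theta$ to $W$. As a map $W\to W\otimes W$, the tensor $\Omega$ has operator norm at most $1+o(1)$, and $\Omega\sim\Delta P$. The tensor $\sum_e\Omega_{abe}\Omega_{cde}$ can be read either as $(I\otimes\Omega)\Omega$ or as $\Omega\Omega^T$. So (\ref{window}) gives
$$
\Xi\sim\Omega\Omega^T\sim\Delta P\Delta^T,
$$
and the last matrix is a projection of rank $m$.

For $z\in W$ let $\Omega_z$ be the symmetric matrix $\Omega(z,\cdot,\cdot)$. Take $z$ standard Gaussian and put $\Psi={\bf E}\,\Omega_z\otimes\Omega_z$. Then $\|\Psi\|_{\op}\le\|{\bf E}\,\Omega_z^2\|_{\op}\le1+o(1)$. Also $\Psi$ is $\Omega\Omega^T$ with permuted indices, so $\Psi\sim\Xi$. By Wick's formula, the self-adjoint operator $\mathcal M={\bf E}\,\Omega_z^{\otimes4}$ on symmetric $4$-tensors satisfies
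$$
\langle\Xi,\mathcal M\Xi\rangle=3\tr(\Xi\Psi\Xi\Psi)=(3+o(1))m=(3+o(1))\|\Xi\|^2 .
$$

Let $\mu$ be the maximum of ${\bf E}|\Omega_zu|^4$ over unit vectors $u\in W$. For independent $z_1,\ldots,z_l$ we have $\mathcal M^lu^{\otimes4}={\bf E}(\Omega_{z_l}\cdots\Omega_{z_1}u)^{\otimes4}$, which has norm at most $\mu^l$. Fourth powers span the symmetric tensors, so $\mu\ge\|\mathcal M\|_{\op}\ge3-o(1)$. But
$$
{\bf E}|\Omega_zu|^4={\bf E}|\Omega_uz|^4=\|\Omega_u\|^4+2\tr\Omega_u^4,\qquad \|\Omega_u\|\le1+o(1).
$$
Thus $\|\Omega_u\|_{\op}\ge1-o(1)$ for some unit $u$. By Banach's theorem, some unit $u\in W$ has $\Omega(u,u,u)\ge1-o(1)$.

Put $t_i=\langle u,x_i\rangle$. Then $\sum t_i^2\le\theta$, $\sum t_i^3\ge(1-o(1))\theta$, and $\sum t_i^4\le(1+o(1))\theta$. Therefore $\sum t_i^2=(1-o(1))\theta$ and $\sum t_i^2(1-t_i)^2=o(\theta)$. So at least $\theta/2$ of the $t_i$ exceed $1-\eta$.
\end{proof}

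\section{Idempotents of near-cliques}

Let $A$ be the adjacency matrix of a graph, $G=A+kI$, and $q\ge k^2$. We say that $G$ has {\it type} $(q,r)$ if there is a matrix $E$ such that $E$ and $K=G+E$ are positive semidefinite of rank at most $r$, and $\|(|E_{ij}|)\|_{\op}\le q$. This property passes to principal submatrices. In this section $G$ has type $(q,r)$ and all $E_{ii}\le1$.

Write $K$ as the Gram matrix of vectors $x_i$ spanning a space $V$. We regard $v\in V$ also as the function $v_i=\langle v,x_i\rangle$ on the vertices. Its length in $V$ is $|v|$, whereas $\|v\|^2=\sum v_i^2$. Functions are multiplied pointwise.

The off-diagonal entries of $K$ are at most $2$, and the diagonal entries are at most $k+1$. So for $f=(v-2|v|)_+$,
$$
\|f\|^2+2|v|\sum f_i=\sum f_iv_i\le|v|\,(f^TKf)^{1/2}\le|v|\Big(2\sum f_i+\sqrt k\,\|f\|\Big).
$$
Applying this to $\pm v$, we get
\begin{equation}\label{spike}
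\sum_i(|v_i|-2|v|)_+^2\le2k|v|^2 .
\end{equation}
In particular, for any function $e$,
\begin{equation}\label{ev}
\|ev\|\le|v|\,\big(2\|e\|+\sqrt{2k}\,\|e\|_\infty\big).
\end{equation}

For $t\ge6q$ define a norm on functions by
$$
[f]_t^2=f^T(K+tI)^{-1}f=\min_{v\in V}\big(|v|^2+\|f-v\|^2/t\big),
$$
and put $[f]=[f]_{6q}$. The minimizer $v=\cP_tf$ is linear in $f$, and $|\cP_tf|\le[f]_t\le\min\{[f],\|f\|/\sqrt t\}$. By (\ref{spike}),
\begin{equation}\label{tail}
[f]\le\lambda\quad\mbox{implies}\quad\sum_{|f_i|>4\lambda}f_i^2\le Cq\lambda^2 .
\end{equation}

The matrix $K\circ K-K=k(k-1)I+2G\circ E+E\circ E-E$ has operator norm at most $6q$. So $K\circ K\preceq K+6qI$. Since $K\circ K$ is the Gram matrix of the $x_i^{\otimes2}$, every $T\in V\otimes V$ satisfies
\begin{equation}\label{quad}
[f]\le\|T\|\quad\mbox{for}\quad f_i=\langle T,x_i^{\otimes2}\rangle .
\end{equation}
In particular, $[vw]\le|v||w|$ for $v,w\in V$, and $[vw]\le|v||w|/\sqrt2$ if $v\perp w$.

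For a nonempty vertex set $Q$ let $\bar e(Q)$ be the number of ordered pairs of distinct nonadjacent vertices in $Q$, and put
$$
\eps(Q)=\frac{\bar e(Q)}{|Q|^2}+\frac q{|Q|}\,.
$$
We call $Q$ a {\it near-clique} if $\eps(Q)\le\eps_0$. Here $\eps_0$ is a sufficiently small absolute constant, on which the other constants of this section do not depend.

\begin{theorem}
There is an absolute constant $M\ge6$ such that the following holds with $\cP=\cP_{Mq}$. Let $Q$ be a near-clique with centroid $h\in V$, and let $\eps=\eps(Q)$. Then there are $u\in V$ and a $\{0,1\}$-valued function $\chi$ with
$$
\cP(u^2)=u,\quad |u-h|^2\le C\eps,\quad 1\le|u|^2\le1+C\eps,\quad \|u-\chi\|^2\le Cq\eps .
$$
\end{theorem}

\begin{proof}
Let $\mu$ be the uniform probability vector on $Q$. Then $\|\mu\|^2\le\eps/q$, the function $h$ equals $K\mu$, and $||h|^2-1|\le2\eps$. The tensor $\Sigma=\sum\mu_i(x_i-h)^{\otimes2}$ satisfies
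$$
\|\Sigma\|^2=\sum\mu_i\mu_j\langle x_i-h,x_j-h\rangle^2\le\sum\mu_i\mu_j(K_{ij}-1)^2\le4\eps .
$$
Since $h_i^2+\langle\Sigma,x_i^{\otimes2}\rangle=((K\circ K)\mu)_i$, it follows from (\ref{quad}) that $[h^2-h]\le\lambda:=C\sqrt\eps$.

\medskip\noindent{\it Step 1: rounding.}
Let $\chi$ be the indicator of $\{h_i>1/2\}$. We show that $[\chi-h]\le C\sqrt\eps$.

Put $\nu(f)=[f]+\|f\|_\infty$. If $\nu(f)\le1$, then $f=v+e$ with $|v|\le1$, $\|e\|\le\sqrt{6q}$, and $\|e\|_\infty\le C\sqrt k$. Applying (\ref{ev}) and (\ref{quad}) to $f^2=v^2+ef+ev$ gives $\nu(f^2)\le C$. By polarization, $\nu(fg)\le C\nu(f)\nu(g)$ for all $f,g$.

Let $\tilde h$ equal $\chi$ where $|h_i^2-h_i|>4\lambda$, and equal $h$ elsewhere. Put $g=\tilde h^2-\tilde h$. Since $|h_i-\chi_i|\le2|h_i^2-h_i|$, (\ref{tail}) gives $[\tilde h-h]\le C\sqrt\eps$, $\nu(g)\le C\sqrt\eps$, and $\nu(\tilde h)\le C$. Now $2\chi-1=(2\tilde h-1)(1+4g)^{-1/2}$, so
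$$
\chi-\tilde h=\Big(\tilde h-\frac12\Big)\sum_{l\ge1}\binom{-1/2}l(4g)^l .
$$
Hence $\nu(\chi-\tilde h)\le C\sqrt\eps$, as required. Thus
$$
\chi=u_0+e_0,\qquad |u_0-h|\le C\sqrt\eps,\quad\|e_0\|\le C\sqrt{q\eps},\quad\|e_0\|_\infty\le C\sqrt k .
$$

\medskip\noindent{\it Step 2: elements of $V$ are almost constant on the support of $\chi$.}
This support contains at least half of $Q$, because $\mu^T\chi=\langle u_0,h\rangle+\mu^Te_0\ge1/2$. Let $\bar f$ be the mean of $f$ over it. Then $|\bar v|\le C|v|$ by (\ref{spike}), and $\bar h=\bar u_0+O(\sqrt\eps)=1+O(\sqrt\eps)$.

Put $s(f)=\|\chi f-\bar f\chi\|$, and let $s_0$ be the maximum of $s$ on unit vectors of $V$. For a unit vector $v\perp u_0$, (\ref{ev}) and (\ref{quad}) give
$$
\chi v=u_0v+e_0v=v'+e',\qquad |v'|\le3/4,\quad\|e'\|\le C\sqrt q .
$$
So $s(v)=s(\chi v)\le\frac34s_0+C\sqrt q$. Also $s(u_0)\le\|e_0\|$. Therefore $s_0\le\frac34s_0+C\sqrt q$, and $s_0\le C\sqrt q$.

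\medskip\noindent{\it Step 3: the idempotent.}
We have $h-\cP h=Mq\,\cP\mu$, so $|h-\cP h|\le\sqrt{M\eps}$. Together with the identity
$$
hv-\bar vh=(h-u_0)v-e_0v+(\chi v-\bar v\chi)+\bar v(\chi-h),
$$
this gives $|\cP(hv)-\bar vh|\le C(\sqrt{M\eps}+M^{-1/2})|v|$. The map $v\mapsto2\bar vh-v$ has bounded norm, and its square is $I+O(\sqrt\eps)$. Fix $M$ large, and then take $\eps_0$ small. Then $Dv=2\cP(hv)-v$ has an inverse of norm at most $C$.

The equation $\cP(u^2)=u$ for $u=h+v$ reads
$$
v=-D^{-1}\big(\cP(h^2)-h+\cP(v^2)\big).
$$
Here $|\cP(h^2)-h|\le C\sqrt\eps$ and $|\cP(vw)|\le|v||w|$. By the contraction principle there is a solution with $|v|\le C\sqrt\eps$.

Put $\gamma=|u|^2-1$. By (\ref{quad}),
$$
|u|^2+\|u^2-u\|^2/(Mq)=[u^2]_{Mq}^2\le|u|^4,
$$
so $\gamma\ge0$ and $\|u^2-u\|^2\le Cq\gamma$. Since $[u-\chi]\le C\sqrt\eps$, by (\ref{tail}) the indices with $|u_i-\chi_i|>1/2$ contribute at most $Cq\eps$ to $\|u-\chi\|^2$. At the other indices, $|u_i-\chi_i|\le2|u_i^2-u_i|$. Hence $\|u-\chi\|^2\le Cq(\gamma+\eps)$. Finally, $\langle u,h\rangle\le1+\|\mu\|\|u-\chi\|$, and so
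$$
\gamma=|u-h|^2+2(\langle u,h\rangle-1)+(1-|h|^2)\le C\eps+C\sqrt{\eps(\gamma+\eps)} .
$$
Thus $\gamma\le C\eps$.
\end{proof}

The next theorem is a quantitative substitute for Hoffman's passage to infinitely large cliques.

\begin{theorem}
There are vertex sets $L_1,\ldots,L_m$, $m\le2r$, with indicators $\chi_a$, numbers $0<\alpha_a\le C_0\eps_0$, and a matrix $E_1\succeq0$ with $\tr E_1\le Cqr$, such that
\begin{itemize}
\item[\rm(i)] $G-\sum_a(1-\alpha_a)\chi_a\chi_a^T+E_1\succeq0$;
\item[\rm(ii)] every near-clique has at least half of its vertices in some $L_a$;
\item[\rm(iii)] $\alpha_a\le C_0\,\eps(Q)$ for every nonempty $Q\subset L_a$.
\end{itemize}
Here $C_0$ is an absolute constant.
\end{theorem}

\begin{proof}
Attach $u$ and $\chi$ to every near-clique by Theorem 2. Let $\Gamma$ be the Gram matrix of any family $u_a$ of these vectors, and let $\eps_a$ be the corresponding values of $\eps$. By (\ref{quad}),
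$$
\Big|\sum c_au_a\Big|=\Big|\cP\sum c_au_a^2\Big|\le\Big\|\sum c_au_a^{\otimes2}\Big\| .
$$
So $Z=\Gamma\circ\Gamma-\Gamma\succeq0$, and $Z_{aa}\le C\eps_a$. In particular, each $\Gamma_{ab}$ is within $C\eps_0$ of $0$ or $1$.

Go through the near-cliques in order of increasing $\eps$. Select one whenever its vector $u$ has inner product at most $1/2$ with all vectors selected before. Let $u_a,\chi_a,\eps_a$ now refer to the selected family. For a near-clique $Q$ with vector $u$, Theorem 2 gives
$$
|Q\cap L_b|/|Q|=\langle u,u_b\rangle+O(\sqrt{\eps_0})\qquad\mbox{for all } b .
$$
By construction, some $a$ has $\eps_a\le\eps(Q)$ and $\langle u,u_a\rangle\ge1-C\eps_0$. This proves (ii). If $Q\subset L_b$, then $u$ is close to both $u_a$ and $u_b$, so $a=b$. Thus $\eps_b\le\eps(Q)$. The last inequality is trivial when $Q$ is not a near-clique.

For $a\ne b$ we have $|\Gamma_{ab}|\le2|Z_{ab}|$. Hence
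$$
\sum_{b\ne a}\Gamma_{ab}^2\le4(Z^2)_{aa}\le4Z_{aa}\|Z\|_{\op}\le C\eps_a\|\Gamma\circ\Gamma\|_{\op}.
$$
The last norm is at most the largest row sum of $\Gamma\circ\Gamma$. It follows that this norm is at most $2$, and that row $a$ has sum at most $1+C\eps_a$. Therefore $\Gamma\preceq\Gamma\circ\Gamma\preceq\operatorname{diag}(1+C\eps_a)$, which implies
$$
\sum_a\frac{u_a\otimes u_a}{1+C\eps_a}\preceq I\quad\mbox{on } V .
$$
Taking traces gives $m\le2r$. In terms of functions, $\sum u_au_a^T/(1+C\eps_a)\preceq K$. With $e_a=\chi_a-u_a$ we also have
$$
\chi_a\chi_a^T\preceq(1+\eps_a)\big(u_au_a^T+e_ae_a^T/\eps_a\big).
$$
So (i) and (iii) hold with $\alpha_a=C_0\eps_a$ and $E_1=E+\sum e_ae_a^T/\eps_a$. The trace of $E_1$ is at most $qr+Cqm$.
\end{proof}

\section{The structure of two-distance sets}

\begin{theorem}
If $G$ has type $(q,r)$, then after the removal of at most $Cqr$ vertices we have $G=BB^T$ for a $\{0,1\}$-matrix $B$.
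\end{theorem}

\begin{proof}
Remove the at most $qr$ vertices with $E_{ii}>1$ and apply Theorem 3. We may assume that all $\alpha_a\le1/10$. Put
$$
H=G-\sum\chi_a\chi_a^T,\qquad D=\sum\alpha_a\chi_a\chi_a^T .
$$
The matrix $H$ is integral, $H+D+E_1\succeq0$, and $H$, $D$, $H+D$ have rank at most $4r$. Remove the at most $Cqr$ vertices with $(E_1)_{ii}>1/8$. Let $l_{ij}$ be the number of sets $L_a$ containing $i$ and $j$. By (i), $l_{ii}\le2k$. So $w_i:=|H_{ii}|+D_{ii}\le2k$.

If $w_i,w_j<1/4$, then the $(i,j)$ entries of the positive semidefinite matrices $H+D+E_1$ and $D+E_1$ are at most $3/8$ in absolute value, and so $H_{ij}=0$. It remains to show that at most $Cqr$ vertices have $w_i\ge1/4$. Divide them into the classes
$$
\kappa/4\le w_i<\kappa/2,\qquad\kappa=1,2,4,\ldots,\quad\kappa\le8k .
$$

Let $\delta\le1/10$ be a positive constant, small in terms of $\eps_0$. Fix a class $T$, and restrict all matrices and sets to $T$. Let $E_2\succeq0$ be the negative part of $H+D$. It has the least trace among all $E'\succeq0$ with $H+D+E'\succeq0$. As long as some $(E_2)_{ii}>\delta$, remove $i$ from $T$ and recompute $E_2$. Each removal lowers $\tr E_2$ by at least $\delta$. So all classes together lose at most $\tr E_1/\delta$ vertices.

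Now $R=H+D+E_2$ is positive semidefinite of rank at most $4r$. We have $R_{ii}\le\kappa$ and
\begin{equation}\label{entries}
R_{ij}=A_{ij}-\sum_{L_a\ni i,j}(1-\alpha_a)+(E_2)_{ij}\qquad(i\ne j).
\end{equation}
The entries of $E_2$ are at most $\delta$ in absolute value. Since $D\succeq0$ and $H$ is integral,
\begin{equation}\label{neg}
\|E_2\|^2=-\langle E_2,H+D\rangle\le-\langle E_2,H\rangle\le\delta\|H\|^2 .
\end{equation}
We estimate the remaining deviations of $R$ from a $\{0,1\}$-matrix in terms of
$$
W=(k\kappa^3+k^2\kappa^{3/2})|T|+q^2r .
$$

\medskip\noindent{\it Pairs $i\ne j$ with $l_{ij}\ge2$.}
Write $\sum'$ for sums over such pairs. By (\ref{entries}), $l_{ij}/3\le-R_{ij}\le2l_{ij}$. The sum of the entries of $R$ over $L_a\cap L_b$ is nonnegative. Adding these inequalities over all $a\ne b$, we get
$$
{\sum}'l_{ij}(l_{ij}-1)|R_{ij}|\le4k^2\kappa|T| .
$$
Hence $\sum'|R_{ij}|^3\le Ck^2\kappa|T|$. Inequality (\ref{spike}) applies to the Gram matrix $R$, with $\kappa$ in place of $k$. It gives $\sum_j(|R_{ij}|-2\sqrt\kappa)_+^2\le2\kappa^2$. So in each row, the entries with $|R_{ij}|>4\sqrt\kappa$ have sum of fourth powers at most $8\kappa^4$. Therefore
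\begin{equation}\label{double}
{\sum}'R_{ij}^4\le C(k^2\kappa^{3/2}+\kappa^4)|T|\le CW .
\end{equation}

\medskip\noindent{\it Pairs in one set $L_a$.}
Put $s_a=|L_a\cap T|$ and $\bar e_a=\bar e(L_a\cap T)$. By (iii),
$$
\alpha_a^2s_a^2\le2C_0\alpha_a\bar e_a+4C_0^2q^2 .
$$
By the Schur product theorem, the sum of $R_{ij}^3$ over $L_a$ is nonnegative. Nonadjacent pairs contribute at most $-1/2$ each, and pairs with $l_{ij}\ge2$ contribute negative amounts. Hence
$$
\bar e_a/2\le\kappa^3s_a+4\alpha_a^3s_a^2+4\sum_{i,j\in L_a,\ l_{ij}=1}(E_2)_{ij}^2 .
$$
Since $\eps_0$ is small, $\sum s_a\le2k|T|$, and $m\le2r$, the last two inequalities give
\begin{equation}\label{single}
\sum_a(\bar e_a+\alpha_a^2s_a^2)\le C(W+\|E_2\|^2).
\end{equation}

\medskip
We have $\|D\|^2\le\sum\alpha_a^2s_a^2+\sum_{i,j}l_{ij}(l_{ij}-1)$. So (\ref{entries})--(\ref{single}) yield
\begin{equation}\label{bool}
\|R\circ R-R\|^2+\|D\|^2+\|E_2\|^2\le C(W+\delta\|H\|^2),
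\end{equation}
with $C$ independent of $\delta$.

Suppose that $W\le\delta\|H\|^2$. If $\delta$ is small enough, then $\|R\|\ge\|H\|/2$, and Theorem 1 applies to $R$ with $\eta=\eps_0/4$. Since $\tr R\le2\sqrt r\|R\|$, it gives a set $Q\subset T$ with
$$
|Q|\ge\frac{\|R\|}{8\sqrt r}\ge\frac q{16\sqrt\delta}\,,
$$
such that the mean of $R$ over every nonempty subset of $Q$ is at least $1-2\eta$. Off the diagonal $R_{ij}\le A_{ij}+\delta$, so $\eps(Q)\le2\eta+C\sqrt\delta\le\eps_0$. By (ii), half of $Q$ lies in some $L_a$. By (\ref{entries}), the mean of $R$ over $Q\cap L_a$ is at most $1/5+C\sqrt\delta$. This is a contradiction.

Thus $\|H\|^2<W/\delta$. From now on $\delta$ is an absolute constant, and (\ref{bool}) gives
$$
\kappa|T|/4\le\sum_{i\in T}w_i\le\|H\|_{(1)}+\|D\|_{(1)}\le C\sqrt{rW}.
$$
Hence $|T|\le Cr(k\kappa+k^2\kappa^{-1/2}+q/\kappa)$. The sum of these bounds over all $\kappa$ is at most $Cqr$.
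\end{proof}

\begin{remark}
Take $E=0$. If a graph on $N$ vertices has least eigenvalue $-k$ with multiplicity $N-r$, then it becomes the intersection graph of a packing after the removal of $Ck^2r$ vertices. This may be compared with the classifications in \cite{CGSS} for $k=2$ and in \cite{Neu} for strongly regular graphs.
\end{remark}

Let $S\subset{\bf R}^n$ have ratio $k$. Put $G_{xy}=k-\frac12|x-y|^2$ for $x,y\in S$. Then $G=A+kI$, where $A$ describes the shorter distance. If $\sum c_x=0$, then $c^TGc=|\sum c_xx|^2$. So for every $\beta$ the matrix $G+\beta J$ has at most one negative and at most $n+1$ positive eigenvalues.

\begin{theorem}
Every set $S\subset{\bf R}^n$ of ratio $k$ becomes a packing after the removal of at most $Ck^2n$ points.
\end{theorem}

\begin{proof}
Let $N=|S|$, so $N\le\binom{n+2}2$ by \cite{Blo}. We first remove $O(k^2\log(2N))$ points to make $G+Ck^2I\succeq0$.

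Call a pair $\beta\ge0$, $\mu\ge k^2$ {\it admissible} if $G+\beta J+\mu I\succeq0$. The pair $(N,k^2)$ is admissible. Indeed, for $c=c_0+{\bf 1}/N$ with $c_0\perp{\bf 1}$ we have $c^TGc\ge-2\sqrt N\|c_0\|\ge-N-\|c\|^2$.

If $(\beta,\mu)$ is admissible, then $G+\beta J+\zeta\zeta^T\succeq0$ for some $\zeta$ with $\|\zeta\|^2\le\mu$. Remove the at most $\mu$ points with $|\zeta_x|>1$. Then $G\circ\zeta\zeta^T\preceq(\mu+k)I$, and the entrywise square of $G+\beta J+\zeta\zeta^T$ is at most $(1+2\beta)G+\beta^2J+(5+2\beta)\mu I$ in the semidefinite order. So on the remaining points the pair
$$
\Big(\frac{\beta^2}{1+2\beta},\ \Big(1+\frac4{1+2\beta}\Big)\mu\Big)
$$
is admissible. Repeat this until $\beta\le1/20$. Each step at least halves $\beta$, so the product of the factors multiplying $\mu$ is bounded. Thus $\mu\le Ck^2$.

From now on $\mu$ is fixed. One more step makes $(\beta^2,5\mu)$ admissible. If $G+10\mu I\succeq0$, we stop. Otherwise there is $c'$ with $\sum c'_x=1$ and $c'^T(G+10\mu I)c'<0$. Let $\sum c_x=1$ and $f=0.9c'+0.1c$. The form $G$ is convex on the hyperplane $\sum c_x=1$, so
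$$
-\beta^2\le f^T(G+5\mu I)f\le0.9\,c'^T(G+10\mu I)c'+0.1\,c^T(G+\mu I)c .
$$
Hence $(10\beta^2,\mu)$ is admissible, and $10\beta^2\le\beta/2$. After $O(\log(2N))$ steps in all, either we have stopped or $\beta\le1/N$. In both cases $G+Ck^2I\succeq0$.

Now $G$ has type $(Ck^2,n+1)$, with $E$ its negative part, which has rank at most one. Theorem 4 gives $G=BB^T$ after $Ck^2n$ further removals. The rows of $B$ are the incidence vectors of a packing, and they have the same distances as the remaining points.
\end{proof}

\section{Maximal two-distance sets of ratio $k$}

Put $v=n+1$. The incidence matrix of a packing $\cB$ contained in ${\bf R}^n$ has rank at most $v$, but $\cB$ may use more than $v$ symbols. We first deal with this possibility.

The {\it degree} of a symbol is the number of blocks containing it, and the {\it leave} is the graph of uncovered pairs. Let $B$ be the incidence matrix of a packing, $\Theta$ the diagonal matrix of degrees, and $L$ the adjacency matrix of the leave. Then
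\begin{equation}\label{leave}
B^TB=\Theta-I+J-L .
\end{equation}

Fix an integer $\theta\ge\max\{k,\sqrt{8v}\}$. As long as $\cB$ has a symbol of degree at most $\theta$, remove it together with its blocks. Let the resulting packing $\cB'$ have $m$ symbols, rank $\rho$, and $e$ uncovered pairs. We claim that
\begin{equation}\label{prune}
|\cB|-|\cB'|\le\theta(v-\rho),\quad m-\rho\le\frac{2e}{\theta^2},\quad k(k-1)|\cB'|\le\rho(\rho-1)-e .
\end{equation}
The first inequality holds because removing a symbol of positive degree lowers the rank. By (\ref{leave}), the leave of $\cB'$ has at least $m-\rho$ eigenvalues of size at least $\theta$, which gives the second. The matrix $\Theta^{-1/2}B^TB\Theta^{-1/2}$ has trace $m$ and squared norm at most $2m$, so $m\le2\rho$. Hence $m(m-1)-\rho(\rho-1)\le3v(m-\rho)\le e$. Since $k(k-1)|\cB'|=m(m-1)-2e$, the third inequality follows.

\begin{theorem}
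There is an absolute constant $C$ such that for all $n\ge1$ and $k\ge2$,
$$
M_k(n)\le\frac{n(n+1)}{k(k-1)}+Ck^2n .
$$
\end{theorem}

\begin{proof}
Apply Theorem 5, and then (\ref{prune}) with $\theta=k+\lceil3\sqrt v\,\rceil$. By convexity in $\rho$, the packing has at most $\max\{v(v-1)/(k(k-1)),\,\theta v\}$ blocks. It remains to note that $3v^{3/2}\le v^2/k^2+3k^2v$.
\end{proof}

To remove the second term we need exact coordinates for all points of $S$. Call a packing {\it rigid} if all its degrees exceed $\|L\|_{\op}+24k^4$. By (\ref{leave}), the columns of $B$ are then linearly independent. This remains true after the removal of $s\le24k^3$ symbols with their blocks, since the degrees drop by at most $s$ and $\|L\|_{\op}$ grows by at most $s(k-2)$.

\begin{theorem}
Let $S\subset{\bf R}^n$ have ratio $k$ and contain a rigid packing on $p>625k^2$ symbols. Then $j=v-p\ge0$, and to each $x\in S$ one can assign $\omega_x\in\{0,1\}$, $z_x\in\{0,(-1)^{\omega_x}\}^p$, and $x''\in{\bf R}^j$, so that the numbers $\tau_x=k-{\bf 1}\cdot z_x$ satisfy $|\tau_x|\le25k$ and
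\begin{equation}\label{coord}
G_{xy}=z_x\cdot z_y+x''\cdot y''-\frac{\tau_x\tau_y}p+\omega_x+\omega_y\qquad(x,y\in S).
\end{equation}
For a block $x$ of the rigid packing, $z_x$ is its incidence vector and $x''=0$. At most $j+1$ points have $\omega_x=1$. If $j=0$, then $S$ is a packing on $v$ symbols.
\end{theorem}

\begin{proof}
The blocks affinely span the hyperplane $\mathcal H=\{{\bf 1}\cdot z=k\}$ of ${\bf R}^p$. So $j\ge0$, and we may place $S$ in $\mathcal H\times{\bf R}^j$. Let $x=(x',x'')$ be a point of $S$ outside the packing. For every block $b$,
$$
G_{xb}=x'\cdot b+\tfrac12(k-|x|^2)\in\{0,1\}.
$$
We have $|x'|^2\le(\sqrt k+\sqrt{2k})^2<6k$. Call a symbol $a$ small if $|x'_a|<1/(2k)$. All but at most $24k^3$ symbols are small.

On blocks of small symbols $|x'\cdot b|<1/2$, so $G_{xb}$ has a constant value $\omega_x$ there. By rigidity, all small coordinates of $x'$ have the same value $\sigma$. Put $z_x=x'-\sigma{\bf 1}$. Every other symbol $a$ lies in a block whose remaining symbols are small, so $(z_x)_a+\omega_x\in\{0,1\}$. If $(z_x)_a\ne0$, then $|x'_a|\ge1/2$. Hence $|\tau_x|\le25k$. Now $\sigma=\tau_x/p$ and $\omega_x=k\sigma+\frac12(k-|x|^2)$, and (\ref{coord}) follows by expansion.

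If $x\ne y$ and $\omega_x=\omega_y=1$, then (\ref{coord}) gives $x''\cdot y''<0$. So there are at most $j+1$ such points. If $j=0$, then (\ref{coord}) with $x=y$ shows that $\tau_x^2/p$ is an integer. Thus $\tau_x=0$, and $x=z_x$ is a $\{0,1\}$-vector of weight $k$.
\end{proof}

We also use a theorem of Chee, Colbourn, Ling, and Wilson \cite{CCLW}: for fixed $k$,
\begin{equation}\label{pack}
P_k(v)=\frac vk\left\lfloor\frac{v-1}{k-1}\right\rfloor+O(1).
\end{equation}

\begin{theorem}
There is an absolute constant $C_1$ such that for $n\ge C_1k^6$ every set $S\subset{\bf R}^n$ of ratio $k$ satisfies
$$
|S|\le\frac{n(n+1)}{k(k-1)}\,,
$$
with equality if and only if $S$ is a Steiner system $S(2,k,n+1)$. For fixed $k$ and all sufficiently large $n$,
$$
M_k(n)=P_k(n+1),
$$
and every set attaining this maximum is a packing on $n+1$ symbols.
\end{theorem}

\begin{proof}
Write $|S|=v(v-1)/(k(k-1))-s$. We may assume that $s\le v$. Let $\cB\subset S$ be a largest packing and $d=|S|-|\cB|$. By Theorem 5, $d\le Ck^2v$. Applying (\ref{prune}) with $\theta=\lfloor v/(10k^2)\rfloor$, we get
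\begin{equation}\label{defect}
0\le e+(v-\rho)v/2\le k(k-1)(d+s)\le Ck^4v .
\end{equation}

Remove from $\cB'$ the symbols that lie in more than $v/10$ uncovered pairs, together with their blocks. There are at most $20e/v\le Ck^4$ of them. In the remaining packing all degrees are at least $v/(2k)$, and the leave has operator norm at most $\sqrt{2e}+Ck^5$. So for large $C_1$ it is rigid. Let it have $p=v-j$ symbols. Then
\begin{equation}\label{j}
j\le v-\rho+20e/v\le20k^2(d+s)/v\le Ck^4,
\end{equation}
and Theorem 7 applies. We claim that
\begin{equation}\label{d}
d\le Ck^4j .
\end{equation}

If $j=0$, then $d=0$ by Theorem 7. Let $j\ge1$, and discard the points with $\omega_x=1$. For $x\in\cB'$, formula (\ref{coord}) and rigidity show that $z_x$ is the restriction of its incidence vector to the $p$ symbols. So $\tau_x$ counts the removed symbols in $x$, and these points contribute at most $k\cdot Ck^4\cdot m/(k-1)$ to $\|\tau\|^2$. The number of other points is at most $d+\theta(v-\rho)\le Ck^2v$. Hence $\|\tau\|^2/p\le Ck^4$.

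We now glue many copies of $S$ along their symbols. Take a projective plane of order at least $p$, with $h$ points and $h$ lines. For each line take a copy of $S$, and identify its $p$ symbols with $p$ points of that line. The vectors $z_x$ of all copies become the rows of a $\{0,1\}$-matrix $Z$ with $h$ columns. Put
$$
K=ZZ^T+I_h\otimes(x''\cdot y'')_{x,y},\qquad E=I_h\otimes\tau\tau^T/p .
$$
By (\ref{coord}), the diagonal blocks of $K-E$ equal $G$. Its other entries are $0$ or $1$, since two lines share only one point. So $K-E$ has type $(Ck^4,2hj)$. By Theorem 4, some copy of $S$ becomes a packing after the removal of at most $Ck^4j$ points. This proves (\ref{d}).

For large $C_1$, (\ref{j}) and (\ref{d}) give $d\le(d+s)/2$, that is, $0\le d\le s$. This is the asserted bound. If $s=0$, then $d=j=0$. So $S$ is a packing on $v$ symbols, and it covers all pairs. The converse is clear.

Finally, fix $k$, let $v\to\infty$, and let $|S|\ge P_k(v)$. By (\ref{pack}), $s\le v$. By (\ref{defect})--(\ref{d}), $e=O(v)$, while $v-\rho$ and $d$ are bounded. Now (\ref{prune}) gives $m=\rho$, and so
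$$
P_k(v)\le|S|\le P_k(\rho)+\theta(v-\rho)+O(1).
$$
But $P_k(v)-P_k(\rho)\ge(v-\rho)v/k^2-O(1)$ by (\ref{pack}). Hence $\rho=v$. Since $\theta>\sqrt{2e}+24k^4$, the packing $\cB'$ is itself rigid, and it has $v$ symbols. By Theorem 7, $S$ is a packing on $v$ symbols.
\end{proof}

\begin{remark}
The term $k^2n$ cannot be replaced by one of smaller order. If $k-1$ is a power of $2$, de Caen \cite{dC} constructed $8(k-1)^4$ unit vectors $w$ in dimension $6(k-1)^2-1$ with inner products $\pm1/(2k-1)$. The vectors $(\sqrt{k-1/2}\,w,\,1/\sqrt2)$ have squared length $k$ and inner products $0$ and $1$. Mutually orthogonal copies of this set form a spherical set of ratio $k$. Hence
$$
M_k(n)\ge\tfrac23(k-1)^2n\qquad\mbox{for } n\ge6k^2 .
$$
Transversal designs of prime order give $M_k(n)\ge n^2/(4k^2)$ in the same range. So for these $k$ and all $n\ge6k^2$, Theorem 6 is sharp up to a constant factor. By (\ref{prune}), a packing inside one copy has $O(k^3)$ blocks. Thus the number of removed points in Theorem 5 also has the right order.
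\end{remark}

\begin{remark}
By Theorems 6 and 8, there is $c>0$ such that $M_k(n)\le n(n+1)/6$ for all large $n$ and all $3\le k\le c\sqrt n$. Our constants are not explicit, and they give no information on $g(n)$ when $n+3$ is an odd square.

By Remark 2, the exponent $6$ in Theorem 8 cannot be lowered below $4$. We expect that $n\ge Ck^4$ suffices. In that range, Theorem 6 proves the bound of Theorem 8 only up to a factor $1+O(k^4/n)$.
\end{remark}

\end{document}
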